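\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\pSH}{\mathrm{pSH}}
\newcommand{\gap}{\lambda_{\mathrm{gap}}}
\newcommand{\rep}{\mathsf{rep}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cpc}{Cap}

\begin{document}

\title{A short proof of the volume estimate for Kostka polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
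Narayanan and Srivastava estimated the volume of the Kostka polytope
$\mathrm{GT}(\lambda,\mu)$ by the infimum of $S_\lambda(x)e^{-x\cdot\mu}$, where
$S_\lambda$ is the continuous Schur function in $n$ variables. For integral
inputs of polynomial size, this yields a deterministic polynomial-time
approximation of the volume within a factor $\exp(O(n\log n))$. We give a short
proof of their theorem, with better constants on both sides. The lower bound
comes from one tangent plane to the logarithm of the volume, and the upper bound
from one shrunken copy of the permutohedron. The only geometric inequality
needed is that of Brunn and Minkowski. We also recover the algorithm, with a
shorter analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A randomized algorithm can approximate the volume of a convex body to any fixed
relative error in polynomial time~\cite{DFK}. A deterministic polynomial-time
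algorithm with only a membership oracle must lose a factor that is at least
exponential in the dimension~\cite{BF}. This contrast gives interest to families
of explicit polytopes for which deterministic algorithms do better. Narayanan
and Srivastava~\cite{NS} showed that the Kostka polytopes are such a family.
These polytopes have dimension $\binom{n-1}{2}$. Up to normalization, their
volumes give the density of the diagonal of a random $n\times n$ Hermitian
matrix with prescribed eigenvalues.

\subsection{Our contribution}
We prove a stronger form of the main theorem of~\cite{NS} by an argument that
takes a few lines in each direction. Write $\SH(\la)$ for the convex hull of the
permutations of $\la\in\R^n$, and $\pSH(\la)$ for its projection to the first
$n-1$ coordinates. The volume of the Kostka polytope $\GT(\la,\mu)$ will be
compared with the \emph{capacity}
\begin{equation}\label{eq:cap}
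\cpc(\la,\mu):=\inf_{x\in\R^n}S_\la(x)e^{-x\cdot\mu},
\qquad\text{where}\quad
S_\la(x):=\frac{\det[e^{x_i\la_j}]_{1\le i,j\le n}}{\prod_{i<j}(x_i-x_j)}
\end{equation}
is extended to all of $\R^n$ by continuity.

\medskip\noindent\textbf{Main result.}
Let $\la$ be a real partition with $n$ distinct parts, and let $\mu$ lie in the
relative interior of $\SH(\la)$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
1\le
\frac{\vol(\GT(\la,\mu))\cdot\vol(\pSH(\la))}{\sqrt{(n-1)!}\cdot\cpc(\la,\mu)}
\le\Bigl(\frac{en}{2\tau}\Bigr)^{n-1}.
\end{equation}
Here $\tau\in(0,1]$ is the parameter of~\cite{NS} that measures the depth of
$\mu$ in $\SH(\la)$; see~\eqref{eq:tau}. Both inequalities of
\cite[Theorem~5.1]{NS} follow, for every pair $(\la,\mu)$ covered there
(Corollary~\ref{cor:NS}). Theorem~\ref{thm:algo} recovers the accompanying
algorithm for the capacity, \cite[Theorem~5.10]{NS}. No result of~\cite{NS} is
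used in the proofs.

\begin{remark}
The lower bound in~\eqref{eq:intro} improves that of~\cite{NS} by a factor
$e^n$. Also, the ratio of the two bounds now depends only on $n$ and $\tau$, so
it does not deteriorate when two parts of $\la$ are close.
\end{remark}

\subsection{Related work}
The framework is that of~\cite{NS}. From that paper we take the
estimate~\eqref{eq:cap}, the view of $S_\la$ as the Laplace transform of a
log-concave volume function, and the plan of proving the upper bound by
integrating over a neighborhood of $\mu$. Earlier, Barvinok~\cite{Bar} had
estimated volumes of transportation polytopes by convex optimization.

A second route, suggested by Leake and recorded in~\cite{NS}, starts from Kostka
numbers. Schur polynomials are denormalized Lorentzian~\cite{HMMS}, so their
coefficients obey the capacity bounds of~\cite{BLP}. Leake and Zhang~\cite{LZ}
have recently developed this into an algorithm for Kostka numbers. To reach
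volumes in this way, one needs both of the theorems just cited and then a
limiting argument. Leake and Mohammadi Yekta~\cite{LMY} prove capacity bounds
for lattice points in totally unimodular polytopes. They suggest that a stronger
form of log-concavity might let geometry replace their induction on the
variables. For volumes, that form of log-concavity is available.

The two sides of~\eqref{eq:intro} are exponentially tilted versions of classical
inequalities on the product of the volumes of a section and a complementary
projection of a convex body. Spingarn~\cite{Spi} bounded this product from below
for sections through the centroid, and Rogers and Shephard~\cite{RS} bounded it
from above. Lemma~\ref{lem:cone} is the cone argument of Rogers and Shephard.
For other comparisons between a log-concave density and its optimally tilted
integral, see Giannopoulos and Tziotziou~\cite{GT}. Our tools are thus standard.
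The contribution is to show that they replace the geometric and analytic parts
of~\cite{NS} with no loss. On the algorithmic side, Leake and Vishnoi~\cite{LV}
give a general treatment of convex programs such as~\eqref{eq:cap}.

\subsection{Technical overview and organization}
Section~\ref{sec:prelim} realizes the Kostka polytopes with top row $\la$ as the
fibers of a convex body over $\pSH(\la)$. Let $f$ denote the volume of the
fiber.

\medskip\noindent\textbf{Lower bound on the volume.}
In~\cite{NS}, the function $f$ is tilted until $\mu$ becomes its \emph{mean}.
One must then prove that such a tilt exists, and compare the mean with the mode
by Fradelizi's inequality~\cite{Fra}. However, an infimum is bounded above by
any one of its values. In Section~\ref{sec:lower} we choose the tilt that makes
$\mu$ the \emph{mode}. A tangent plane to $\log f$ supplies it, and both steps
disappear.

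\medskip\noindent\textbf{Upper bound on the volume.}
Here one needs $f$ to stay large near $\mu$. In~\cite{NS} this is shown by
constructing balls inside the Kostka polytope and the permutohedron, projecting
them, and tracking the motion of the facets as $\mu$ varies. In
Section~\ref{sec:upper} we use only convexity: each nearby fiber contains a
shrunken copy of the fiber over $\mu$. We then integrate over a shrunken copy of
the permutohedron.

\medskip\noindent\textbf{Computing the estimate.}
Section~\ref{sec:main} combines the bounds and treats the algorithm. The same
two arguments confine the minimizer to a ball of polynomial radius, since the
unknown volume cancels between them. To evaluate $S_\la$ we round the numbers
$e^{x_i}$ rather than the matrix entries. The determinant is then exact and
needs no error analysis.

\subsection{Discussion}
Sections~\ref{sec:lower} and~\ref{sec:upper} never use the interlacing
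inequalities. They apply to the fibers of any convex body in $\R^d\times\R^D$
over $\R^d$, with $(D+d)/d$ in place of $n/2$ and with $\tau$ measured from the
centroid of the projection. What distinguishes the Kostka polytopes is that the
Laplace transform of their volume is easy to evaluate.

\section{Definitions and Preliminaries}\label{sec:prelim}

As in~\cite{NS}, let $n\ge3$. Put $d:=n-1$ and $D:=(n-1)(n-2)/2$. Fix real
numbers $\la_1>\dots>\la_n\ge0$. We write $|\la|$ for their sum,
$\bar\la:=|\la|/n$ for their mean, and $\gap:=\min_i(\la_i-\la_{i+1})$. The
all-ones vector is $\one$.

\subsection{Kostka and Schur-Horn polytopes}

\begin{definition}[\textbf{Kostka polytope}]
The \emph{Gelfand-Tsetlin polytope} $\GT(\la)$ consists of the real arrays
$z=(z_{ij})_{1\le j\le i\le n}$ with $z_{nj}=\la_j$ and
$z_{i+1,j}\ge z_{ij}\ge z_{i+1,j+1}$ for $j\le i<n$. Omitting the fixed row, we
regard it as a subset of $\R^{D+d}$. The \emph{weight} $w(z)\in\R^n$ is given by
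\[
w(z)_i:=\sum_{j\le i}z_{ij}-\sum_{j\le i-1}z_{i-1,j}.
\]
The \emph{Kostka polytope} is $\GT(\la,\mu):=\{z\in\GT(\la):w(z)=\mu\}$, and its
volume is its $D$-dimensional Hausdorff measure.
\end{definition}

The polytope $\GT(\la)$ has nonempty interior: all its inequalities are strict
when each entry is the average of the two above it.

\begin{definition}[\textbf{Schur-Horn polytope}]
Let $\SH(\la)$ be the convex hull of the permutations of $\la$. Let
$P=\pSH(\la)\subseteq[0,\la_1]^d$ be its image when the last coordinate is
deleted. For $\mu\in\SH(\la)$, put
\begin{equation}\label{eq:tau}
\tau=\tau(\la,\mu):=\max\bigl\{\delta\in[0,1]:
\mu\in\delta\bar\la\one+(1-\delta)\SH(\la)\bigr\}.
\end{equation}
\end{definition}

From now on $\mu$ lies in the relative interior of $\SH(\la)$, so that $\tau>0$.
We write $m:=(\mu_1,\dots,\mu_d)$.

We use three classical facts, which are also taken as background in~\cite{NS}.
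First, $w(\GT(\la))=\SH(\la)$; see \cite[Section~2]{LMV}. Second, by Rado's
theorem~\cite{Rado}, a vector $\nu\in\R^n$ with coordinate sum $|\la|$ belongs to
$\SH(\la)$ exactly when
\begin{equation}\label{eq:rado}
\sum_{i\in I}\nu_i\le\la_1+\dots+\la_{|I|}
\qquad\text{for all }\emptyset\ne I\subsetneq\{1,\dots,n\}.
\end{equation}
Third, by \cite[eq.~(3.2)]{Sha} (see also \cite[eqs.~(5.10), (5.11)]{KT}),
\begin{equation}\label{eq:integral}
S_\la(x)=\int_{\GT(\la)}e^{x\cdot w(z)}\,dz\qquad\text{for all }x\in\R^n.
\end{equation}

\subsection{Kostka polytopes as fibers}
For $1\le i\le d$, replace the coordinate $z_{ii}$ by $v_i:=w(z)_i$, and collect
the other $D$ coordinates in a vector $u$. In the lexicographic order of the
indices, this linear substitution is triangular with unit diagonal, so it
preserves volume. It takes $\GT(\la)$ to a convex body
$K\subseteq\R^d\times\R^D$ whose projection to $\R^d$ is $P$. Define
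\[
K_v:=\{u\in\R^D:(v,u)\in K\},\qquad f(v):=\vol(K_v).
\]
One recovers $\GT(\la,\mu)$ from $K_m$ by completing each row to its prescribed
sum. On row $i\ge2$, this affine map has Gram matrix $I_{i-1}+\one\one^\top$,
whose determinant is $i$. Hence
\begin{equation}\label{eq:normalize}
\vol(\GT(\la,\mu))=\sqrt{(n-1)!}\cdot f(m).
\end{equation}
Given $x\in\R^n$, define $y\in\R^d$ by $y_i:=x_i-x_n$. The coordinates of
$w(z)-\mu$ sum to zero, so $x\cdot(w(z)-\mu)=y\cdot(v-m)$.
By~\eqref{eq:integral} and Fubini's theorem,
\begin{equation}\label{eq:Z}
S_\la(x)e^{-x\cdot\mu}=Z(y):=\int_Pf(v)e^{y\cdot(v-m)}\,dv.
\end{equation}
In particular, $\cpc(\la,\mu)=\inf_{y\in\R^d}Z(y)$.

\subsection{Log-concavity of the fiber volume}
The interior of $P$ contains $m$. It is the projection of the interior of $K$,
so $f$ is positive on it. The Brunn-Minkowski inequality \cite[Section~7.1]{Sch}
states that
\[
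\vol((1-t)A+tB)\ge\vol(A)^{1-t}\vol(B)^t
\]
for convex bodies $A,B\subseteq\R^D$ and $0<t<1$. Since $K$ is convex,
\begin{equation}\label{eq:convex}
K_{(1-t)v+tv'}\supseteq(1-t)K_v+tK_{v'}\qquad\text{for }v,v'\in P.
\end{equation}
Thus $\log f$ is finite and concave on the interior of $P$.

\section{Lower bounding the volume: A tangent plane}\label{sec:lower}

\begin{proposition}\label{prop:lower}
$\cpc(\la,\mu)\le f(m)\vol(P)$.
\end{proposition}

\begin{proof}
The graph of the concave function $\log f$ has a supporting hyperplane at the
interior point $m$. That is, there is $y\in\R^d$ such that
\[
\log f(v)\le\log f(m)-y\cdot(v-m)
\]
throughout the interior of $P$. For this $y$, the integrand in~\eqref{eq:Z} is
at most $f(m)$ almost everywhere. Hence $Z(y)\le f(m)\vol(P)$.
\end{proof}

\section{Upper bounding the volume: A shrunken permutohedron}\label{sec:upper}

Put $t:=d/(D+d)=2/n$.

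\begin{lemma}\label{lem:cone}
On the set $(1-t)m+tP$ we have $f\ge e^{-d}f(m)$.
\end{lemma}

\begin{proof}
Let $v\in P$. As $K_v$ is nonempty, \eqref{eq:convex} shows that $K_{(1-t)m+tv}$
contains a translate of $(1-t)K_m$. This translate has volume $(1-t)^Df(m)$, and
$(1-t)^{-D}=(1+d/D)^D\le e^d$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\cpc(\la,\mu)\ge\bigl(\frac{2\tau}{en}\bigr)^df(m)\vol(P)$.
\end{proposition}

\begin{proof}
The centroid of $\SH(\la)$ is fixed by all permutations, so it is $\bar\la\one$.
Deleting the last coordinate is an affine bijection onto $P$, and therefore
takes this point to the centroid $c$ of $P$. By~\eqref{eq:tau},
$m=\tau c+(1-\tau)b$ for some $b\in P$. Consider
\[
Q:=m+t\tau(P-c)=(1-t)m+t\bigl(\tau P+(1-\tau)b\bigr)\subseteq(1-t)m+tP\subseteq P.
\]
This set has centroid $m$ and volume $(t\tau)^d\vol(P)$. By Lemma~\ref{lem:cone}
and the inequality $e^s\ge1+s$, every $y\in\R^d$ satisfies
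\[
Z(y)\ge e^{-d}f(m)\int_Q\bigl(1+y\cdot(v-m)\bigr)\,dv
=e^{-d}f(m)\,(t\tau)^d\vol(P).\qedhere
\]
\end{proof}

\section{Main result and computational aspects}\label{sec:main}

Propositions~\ref{prop:lower} and~\ref{prop:upper}, together
with~\eqref{eq:normalize}, prove the following theorem.

\begin{theorem}\label{thm:main}
Let $\la$ be a real partition with $n$ distinct parts, and let $\mu$ lie in the
relative interior of $\SH(\la)$. Then
\[
\frac{\sqrt{(n-1)!}}{\vol(\pSH(\la))}
\le\frac{\vol(\GT(\la,\mu))}{\cpc(\la,\mu)}
\le\frac{\sqrt{(n-1)!}}{\vol(\pSH(\la))}
\Bigl(\frac{en}{2\tau(\la,\mu)}\Bigr)^{n-1}.
\]
\end{theorem}

The theorem of Narayanan and Srivastava is phrased using the parameter
\[
\varepsilon(\la,\mu):=\frac{\tau(\la,\mu)}{\sqrt n}
\min\Bigl\{r_0(\la),\frac{\gap}{16n^{3/2}}\Bigr\},
\]
where $r_0(\la)>0$ is the radius of the largest $d$-dimensional ball in
$\SH(\la)$ centered at $\bar\la\one$.

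\begin{corollary}[{\cite[Theorem~5.1]{NS}}]\label{cor:NS}
Under the same hypotheses,
\[
\frac{\sqrt{(n-1)!}\cdot e^{-n}}{\vol(\pSH(\la))}
\le\frac{\vol(\GT(\la,\mu))}{\inf_{x\in\R^n}S_\la(x)e^{-x\cdot\mu}}
\le\frac{\sqrt{(n-1)!}\cdot e^{n/2}\cdot\Gamma(\frac{n+1}{2})}
{(\sqrt\pi\cdot\varepsilon(\la,\mu))^{n-1}}.
\]
\end{corollary}

\begin{proof}
The lower bound is immediate. For the upper bound, take the simplex whose
vertices are $\la$ and the $d$ vectors obtained by swapping two adjacent parts of
$\la$. Its projection lies in $P$. The projected edges at $\la$ form a
triangular matrix with diagonal entries $\la_{i+1}-\la_i$, so
\begin{equation}\label{eq:volP}
\vol(P)\ge\gap^d/d!\ge(\gap/n)^d.
\end{equation}
Since $\varepsilon(\la,\mu)\le\tau\gap/(16n^2)$, we obtain
\[
\frac1{\vol(P)}\Bigl(\frac{en}{2\tau}\Bigr)^d
\le\Bigl(\frac{en^2}{2\tau\gap}\Bigr)^d
\le\Bigl(\frac{e}{32\,\varepsilon(\la,\mu)}\Bigr)^d.
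\]
Finally, $e/32<1/\sqrt\pi$ and $e^{n/2}\Gamma(\frac{n+1}{2})\ge1$.
\end{proof}

\subsection{Computational aspects}
In the rest of the paper, $\la$ and $\mu$ are also assumed to be integral. We
first make the bounds explicit.

\begin{lemma}\label{lem:integral}
We have $\tau\ge1/|\la|$ and $m+[-1/n,1/n]^d\subseteq P$.
\end{lemma}

\begin{proof}
Each inequality~\eqref{eq:rado} is strict at $\mu$, so it has slack at least
$1$. Let $\Lambda\le|\la|$ be its right-hand side, and put $\delta:=1/|\la|<1$.
Then
\[
\sum_{i\in I}(\mu_i-\delta\bar\la)\le\Lambda-1\le(1-\delta)\Lambda.
\]
Thus $(\mu-\delta\bar\la\one)/(1-\delta)\in\SH(\la)$, which proves the first
claim. Next, let $h\in\R^n$ have sum zero, with $|h_i|\le1/n$ for $i\le d$.
Either $I$ or its complement omits $n$, so $|\sum_{i\in I}h_i|<1$. Hence
$\mu+h\in\SH(\la)$.
\end{proof}

Inserting $\tau\ge1/(n\la_1)$ and $n^{-d}\le\vol(P)\le\la_1^d$
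(see~\eqref{eq:volP}) into Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:explicit}
\la_1^{-(n-1)}\le\frac{\vol(\GT(\la,\mu))}{\sqrt{(n-1)!}\cdot\cpc(\la,\mu)}
\le\Bigl(\frac{en^3\la_1}{2}\Bigr)^{n-1},
\end{equation}
which implies \cite[eq.~(1.1)]{NS}. It remains to compute the capacity. We
locate a minimizer of $Z$, show how to evaluate $Z$, and apply the ellipsoid
method.

\begin{proposition}\label{prop:radius}
The function $Z$ attains its infimum at a point $y^*$ with
$\|y^*\|_1\le R:=n^3(n+\la_1)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cone} and~\ref{lem:integral}, $f\ge e^{-d}f(m)$ on
$m+[-2/n^2,2/n^2]^d$. For any $y$, this cube has a corner subcube of side
$1/n^2$ on which $y\cdot(v-m)\ge\|y\|_1/n^2$. Also,
$f(m)\ge\la_1^{-d}\cpc(\la,\mu)$ by Proposition~\ref{prop:lower}. Therefore
\[
Z(y)\ge(en^2\la_1)^{-d}\,e^{\|y\|_1/n^2}\cpc(\la,\mu).
\]
As $\log(en^2\la_1)\le n+\la_1$, we get $Z(y)\ge e\cpc(\la,\mu)$ whenever
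$\|y\|_1\ge R$. The claim follows because $Z$ is continuous and the capacity is
positive.
\end{proof}

\noindent\textbf{Notation.}
We write $\rep(\cdot)$ for the binary encoding length of rational data. Recall
that the determinant of a rational matrix can be computed exactly in polynomial
time \cite[Section~1.4]{GLS}. For rational $s$, Taylor series give $e^s$ to
within $2^{-k}$ in time polynomial in $k$, $|s|$ and $\rep(s)$. If $s>0$, they
give $\log s$ to within $2^{-k}$ in time polynomial in $k$ and $\rep(s)$; see
\cite[Chapter~4]{BZ}.

The next proof rounds the exponentials and then computes exactly. Leake and
Zhang~\cite{LZ} evaluate ordinary Schur polynomials in a similar way.

\begin{proposition}\label{prop:evaluate}
Given rational $y\in\R^d$ and $\delta\in(0,1)$, one can compute a rational number
within a factor $e^{\pm\delta}$ of $Z(y)$, deterministically and in time
polynomial in $n$, $\la_1$, $\|y\|_1$ and $\rep(y,\delta)$.
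\end{proposition}

\begin{proof}
Write $\Phi(x):=S_\la(x)e^{-x\cdot\mu}$. Both $\mu$ and all weights lie in
$[0,\la_1]^n$, so~\eqref{eq:integral} gives
\begin{equation}\label{eq:lipschitz}
|\log\Phi(x)-\log\Phi(x')|\le\la_1\|x-x'\|_1
\qquad\text{for all }x,x'\in\R^n.
\end{equation}
Take $x:=(y,0)$, so that $\Phi(x)=Z(y)$. Choose an integer
$k=O(\|y\|_1+\log(n\la_1/\delta))$ with $2^k\ge4n^2\la_1e^{\|y\|_1}/\delta$.
Compute integers $a_i$ within $1$ of $2^ke^{x_i}$, and increase each by at most
$n-1$ to make them distinct. The numbers $q_i:=a_i/2^k$ satisfy
$|q_ie^{-x_i}-1|\le\delta/(4n\la_1)$. With $x_i':=\log q_i$, it follows that
$\la_1\|x-x'\|_1\le\delta/2$. By~\eqref{eq:lipschitz}, it suffices to compute
\[
\Phi(x')=\frac{\det[q_i^{\la_j}]}{\prod_iq_i^{\mu_i}}
\cdot\prod_{i<j}\frac1{\log(a_i/a_j)}
\]
within a factor $e^{\pm\delta/2}$. The first factor is rational, and we compute
it exactly. Each logarithm has absolute value at least $1/A$, where
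$A:=\max_ia_i$ has $O(k)$ bits. It is therefore enough to compute each logarithm
to within $\delta/(4n^2A)$.
\end{proof}

We need the ellipsoid method only for minimization over a ball.

\begin{theorem}[{Special case of \cite[Theorem~4.3.13]{GLS}}]\label{thm:GLS}
Let $G:\R^d\to\R$ be a convex function, given by an oracle that approximates its
value at any rational point to any prescribed additive error. Given an integer
$\rho\ge1$ and a rational $\eta\in(0,1)$, a deterministic algorithm finds a
rational $y$ with
\[
\|y\|_2\le\rho+\eta\qquad\text{and}\qquad
G(y)\le\eta+\min_{\|y'\|_2\le\rho-\eta}G(y'),
\]
in oracle-polynomial time in $d$ and $\rep(\rho,\eta)$.
\end{theorem}

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm with the following specification.

\noindent\textbf{INPUT:} An integral partition $\la$ with $n$ distinct parts, an
integral $\mu$ in the relative interior of $\SH(\la)$, and a rational
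$\eta\in(0,1/2)$.

\noindent\textbf{OUTPUT:} A rational number within a factor $1\pm\eta$ of
$\cpc(\la,\mu)$.

\noindent\textbf{RUNTIME:} Polynomial in $n$, $\la_1$ and $\rep(\eta)$.
\end{theorem}

\begin{proof}
The function $g:=\log Z$ is convex by H\"older's inequality.
Proposition~\ref{prop:evaluate} evaluates it efficiently at points of polynomial
norm. To handle distant queries we follow~\cite{NS} and take a maximum with a
steep cone. Compute a rational $a$ with $a\le g(0)\le a+1$, and set
\[
G(y):=\max\bigl\{g(y),\ a+\la_1(2\|y\|_1-3R)\bigr\}.
\]
By~\eqref{eq:lipschitz}, $|g(y)-g(0)|\le\la_1\|y\|_1$. So the first term is the
maximum when $\|y\|_1\le R$, and the second is the maximum when $\|y\|_1\ge4R$.
Hence the convex function $G$ has an evaluation oracle that runs in time
polynomial in $n$, $\la_1$ and the length of the query. Moreover, $G\ge g$, and
$G(y^*)=\log\cpc(\la,\mu)$ by Proposition~\ref{prop:radius}.

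Apply Theorem~\ref{thm:GLS} with radius $R+1$ and accuracy $\eta/4$. It returns
$y$ with $\|y\|_2\le R+2$ and
\[
\cpc(\la,\mu)\le Z(y)\le e^{G(y)}\le e^{\eta/4}\cpc(\la,\mu).
\]
Output the approximation to $Z(y)$ given by Proposition~\ref{prop:evaluate} with
$\delta=\eta/4$.
\end{proof}

When $\la_1$ is bounded by a polynomial in $n$, Theorem~\ref{thm:algo}
and~\eqref{eq:explicit} approximate $\vol(\GT(\la,\mu))$ within a factor
$\exp(O(n\log n))$ in deterministic polynomial time.

\begin{thebibliography}{99}

\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi, \emph{Computing the volume is
difficult}, Discrete Comput. Geom. \textbf{2} (1987), 319--326.

\bibitem{Bar} A.~Barvinok, \emph{Asymptotic estimates for the number of
contingency tables, integer flows, and volumes of transportation polytopes},
Int. Math. Res. Not. (2009), 348--385.

\bibitem{BLP} P.~Br\"and\'en, J.~Leake and I.~Pak, \emph{Lower bounds for
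contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253}
(2023), 43--90.

\bibitem{BZ} R.~P. Brent and P.~Zimmermann, \emph{Modern Computer Arithmetic},
Cambridge University Press, 2010.

\bibitem{DFK} M.~Dyer, A.~Frieze and R.~Kannan, \emph{A random polynomial-time
algorithm for approximating the volume of convex bodies}, J. ACM \textbf{38}
(1991), 1--17.

\bibitem{Fra} M.~Fradelizi, \emph{Sections of convex bodies through their
centroid}, Arch. Math. \textbf{69} (1997), 515--522.

\bibitem{GT} A.~Giannopoulos and N.~Tziotziou, \emph{Moments of the Cram\'er
transform of log-concave probability measures}, arXiv:2503.19528.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric
Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier,
\emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer.
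Math. Soc. \textbf{375} (2022), 4411--4427.

\bibitem{KT} A.~Khare and T.~Tao, \emph{On the sign patterns of entrywise
positivity preservers in fixed dimension}, Amer. J. Math. \textbf{143} (2021),
1863--1929.

\bibitem{LMV} J.~Leake, C.~McSwiggen and N.~K. Vishnoi, \emph{Sampling matrices
from Harish-Chandra--Itzykson--Zuber densities with applications to quantum
inference and differential privacy}, Proc. 53rd ACM STOC, 2021.

\bibitem{LMY} J.~Leake and M.~Mohammadi Yekta, \emph{Log-concavity and
approximate counting for totally unimodular polytopes}, arXiv:2609.39917.

\bibitem{LV} J.~Leake and N.~K. Vishnoi, \emph{On the computability of
continuous maximum entropy distributions with applications}, arXiv:2004.07403.

\bibitem{LZ} J.~Leake and Z.~Zhang, \emph{Bounding and approximating Kostka
numbers}, arXiv:2611.14322.

\bibitem{NS} H.~Narayanan and P.~Srivastava, \emph{Deterministically
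approximating the volume of a Kostka polytope}, arXiv:2503.06459.

\bibitem{Rado} R.~Rado, \emph{An inequality}, J. London Math. Soc. \textbf{27}
(1952), 1--6.

\bibitem{RS} C.~A. Rogers and G.~C. Shephard, \emph{Convex bodies associated
with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
second edition, Cambridge University Press, 2014.

\bibitem{Sha} S.~L. Shatashvili, \emph{Correlation functions in the
Itzykson--Zuber model}, Comm. Math. Phys. \textbf{154} (1993), 421--432.

\bibitem{Spi} J.~E. Spingarn, \emph{An inequality for sections and projections
of a convex set}, Proc. Amer. Math. Soc. \textbf{118} (1993), 1219--1224.

\end{thebibliography}

\end{document}
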